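# Weak–strong uniqueness for the Euler and Euler–Poisson equations with arbitrary vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a bounded finite-mass solution of the isentropic Euler or Euler–Poisson equations whose velocity satisfies $\nabla\bar u\in L^1_tL^\infty_x$. We prove that it is unique and stable among all energy-admissible weak solutions, for every $\gamma>1$. For Euler–Poisson with $\gamma\le 6/5$, the weak solution must satisfy one additional integrability condition. No assumption is made on derivatives of the density, on the vacuum boundary, or on the rate at which the density vanishes. We also show that such a solution can meet the vacuum only at the physical rate $c^2\asymp\operatorname{dist}$ or at a rate $c^2=O(\operatorname{dist}^2)$.

## 1. Introduction

We study
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad 
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=-\kappa\rho\nabla\Phi \tag{1.1}
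$$
on $(0,T)\times\mathbb R^n$, with $p(\rho)=\rho^\gamma$ and $\gamma>1$. Either $\kappa=0$ and $n\ge1$, or $\kappa=\pm1$, $n=3$ and $\Phi=-|x|^{-1}*\rho$. Self-gravitation is the case $\kappa=1$. Put
$$
e(\rho)=\frac{\rho^\gamma}{\gamma-1},\qquad h(\rho)=e'(\rho),\qquad e(\rho|\bar\rho)=e(\rho)-\rho h(\bar\rho)+p(\bar\rho)\ge0 .
$$
The enthalpy $h$ is a multiple of the squared sound speed $c^2$. A vacuum boundary is called *physical* if $h$ is comparable to the distance to it.

### 1.1. Previous results

**Uniqueness between two regular solutions.** Well-posedness with a physical vacuum in high-order Lagrangian spaces is due to Coutand–Shkoller [4] and Jang–Masmoudi [13], and to Gu–Lei [9] for Euler–Poisson.

The uniqueness theorem of Luo–Xin–Zeng [17, Theorem 2.2] covers $n=3$, $\kappa\in\{0,1\}$ and $1<\gamma\le2$. Both solutions are $C^1$ up to a $C^2$ physical vacuum boundary. They treat all $\gamma>1$ only for radial flows with $\kappa=0$.

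For $\kappa=0$, the best result I know is that of Ifrim–Tataru [11, Theorem 1]. It allows all $n$ and $\gamma$. It requires $|\nabla h|>0$ on the boundary and, for both solutions,
$$
\|\nabla u\|_{L^\infty}+\sup_{x,y}\frac{|\nabla h(x)-\nabla h(y)|}{h(x)^{1/2}+h(y)^{1/2}+|x-y|^{1/2}}\in L^1_t, \tag{1.2}
$$
where the norms are taken over the gas. Liu–Luo [15] extended this to non-isentropic flows.

**Comparison with weak solutions.** Away from vacuum, weak–strong uniqueness goes back to Dafermos [5] and DiPerna [6].

Ghoshal–Jana–Wiedemann [8] allow vacuum for Besov solutions with a one-sided Lipschitz bound. They assume an integrability condition on a negative power of the density, and that $\partial_tu+u\cdot\nabla u=0$ in the vacuum. The latter condition is adapted to freely moving boundaries, whereas a physical vacuum boundary accelerates.

Relative entropy estimates around *steady* stars are due to Luo–Smoller [16]. For finite-energy solutions, with low-density exponent at most $2$, they are due to Carrillo–Charles–Chen–Yuan [2] and Chen–Yuan [3].

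### 1.2. New results

We always use the representatives of density and momentum that are weakly continuous on $[0,T]$.

**Definition.** A *Lipschitz solution* is a distributional solution $(\bar\rho,\bar u)$ of (1.1) with $\bar\rho\ge0$, $\bar\rho\not\equiv0$, and
$$
\bar\rho\in L^\infty(0,T;L^1\cap L^\infty),\qquad \bar u\in L^\infty,\qquad \int_0^T\|\nabla\bar u(t)\|_{L^\infty(\mathbb R^n)}\,dt<\infty .
$$

No equation is imposed on $\bar u$ in the vacuum. By Lipschitz extension, it suffices that $\bar u$ be bounded on the gas and have a time-integrable Lipschitz constant there, for the Euclidean distance.

Let $\mathbb T(\xi)=\frac1{4\pi}(\xi\otimes\xi-\frac12|\xi|^2\mathrm{Id})$, so that $\rho\nabla\Phi=\operatorname{div}\mathbb T(\nabla\Phi)$. Define
$$
\mathcal K=\int\Big(\tfrac12\rho|u|^2+e(\rho)\Big),\qquad 
\mathcal E=\mathcal K-\frac{\kappa}{8\pi}\|\nabla\Phi\|_2^2,\qquad 
\mathfrak d(t)=\mathcal E(0)-\mathcal E(t).
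$$

**Definition.** A *dissipative solution* is a pair $(\rho,u)$ with $\rho\ge0$ and $\sup_{[0,T]}(\|\rho\|_1+\mathcal K)<\infty$ such that, in distributions,
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad
\partial_t(\rho u)+\operatorname{div}\big(\rho u\otimes u+p(\rho)\mathrm{Id}+\kappa\mathbb T(\nabla\Phi)+\mathfrak R\big)=0 .
$$
Here $\mathfrak R(t)$ is a weakly measurable family of matrix-valued measures, and for some constant $c_*$,
$$
\mathfrak d(t)\ge0\ \text{ for all }t,\qquad |\mathfrak R(t)|(\mathbb R^n)\le c_*\mathfrak d(t)\ \text{ for a.e. }t. \tag{1.3}
$$
If $\kappa\ne0$ we also require
$$
\sup_t\|\rho(t)\|_q<\infty\quad\text{for some } q>\max\{6/5,\ 3-3\gamma/2\}. \tag{1.4}
$$

Condition (1.4) holds automatically, with $q=\gamma$, when $\gamma>6/5$. The case $\mathfrak R=0$ gives the usual weak solutions whose energy never exceeds its initial value. The measure $\mathfrak R$ allows oscillation and concentration defects, as in [1].

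For a Lipschitz solution write $\bar h=h(\bar\rho)$, $\bar p=p(\bar\rho)$, and
$$
\Omega_t=\{\bar\rho(t)>0\},\qquad Z_t=\mathbb R^n\setminus\overline{\Omega_t},\qquad \ell_t(x)=\operatorname{dist}(x,\Omega_t).
$$
Let $\pi_t(x)$ be a measurable choice of nearest point in $\overline{\Omega_t}$. Set $W=0$ on $\overline{\Omega_t}$, and
$$
W(t,x)=\min\{\ell_t(x),1\}^2+\sup_{B(x,3\ell_t(x))}\bar h(t,\cdot)\qquad (x\in Z_t).
$$
For a compact smooth physical vacuum boundary, $W\asymp\min\{\ell_t,1\}$. Put $N=\frac1{8\pi}\|\nabla\Phi-\nabla\bar\Phi\|_2^2$ if $\kappa\neq0$, and $N=0$ if $\kappa=0$. Our distance between solutions is
$$
\mathcal D(t)=\int\Big(\rho\,|u-\bar u(t,\pi_t(x))|^2+e(\rho|\bar\rho)+\rho W\Big)dx+N(t).
$$
Theorem 2 shows that it is defined at every time.

**Theorem 1.** *Let $\gamma>1$ and let $(\bar\rho,\bar u)$ be a Lipschitz solution. Every dissipative solution satisfies*
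$$
\mathcal D(t)+\mathfrak d(t)\le C\,\mathcal D(0),\qquad 0\le t\le T .
$$
*The constant depends only on $n,\gamma,T,c_*$, on the Lipschitz solution and, if $\kappa\ne0$, on $q$ and $\sup_t\|\rho\|_{L^1\cap L^q}$. In particular, if the initial densities and momenta agree, then $\rho=\bar\rho$, $\rho u=\bar\rho\bar u$ and $\mathfrak R=0$.*

*Lipschitz solutions conserve energy. Hence they are dissipative solutions and are determined by their initial data.*

**Theorem 2.** *For a Lipschitz solution, $\bar\rho$ is continuous on $[0,T]\times\mathbb R^n$, and $\bar u$ has a continuous representative on $\{(t,x):x\in\overline{\Omega_t}\}$. For each $t\in[0,T]$ and $z\in\partial\Omega_t$, as $r\to0$,*
$$
\text{either}\quad \sup_{B(z,r)}\bar h(t,\cdot)\asymp r\qquad\text{or}\qquad \sup_{B(z,r)}\bar h(t,\cdot)=O(r^2).
$$

Compared with [17], Theorem 1 removes the restriction $\gamma\le2$ and all hypotheses on the boundary and on derivatives of the density. Compared with [11], for bounded gas regions, it removes nondegeneracy and the second term of (1.2), and it includes gravity. In both comparisons the competing solution is now only a weak solution, which need not have a free boundary at all. The theorem applies, for example, to the solutions of [10], [11] and [17, Theorem 3.1]. It is not an existence theorem.

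By Theorem 2, data with $c\asymp\operatorname{dist}^\lambda$ near a point of a $C^1$ boundary, where $\lambda\in(0,\frac12)\cup(\frac12,1)$, admit no Lipschitz solution on any time interval. These rates have been expected to be unstable [11, 12], and [15, §1.1] lists a proof for general data as open. We prove instantaneous loss of regularity; we do not describe the subsequent motion.

### 1.3. Method

Where $\bar\rho=0<\rho$, the usual relative energy identity contains the term
$$
\rho(u-\bar u)\cdot(\partial_t\bar u+\bar u\cdot\nabla\bar u+\kappa\nabla\bar\Phi).
$$
The second factor does not vanish at a physical vacuum boundary, so this term is not controlled by the relative energy. It is also present for the extension used in [17], although it does not appear in the identity written there.

We extend $(\bar u,\bar h)$ to a pair $(U,H)$ with $H<0$ in the vacuum, in such a way that the velocity equation holds up to an error $O(|H|^{1/2})$. The relative energy then contains $\rho|H|$ in the vacuum, which absorbs the error.

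For steady stars such an $H$ is supplied by the Euler–Lagrange equation [18, 2]. Our task is to construct it for an arbitrary Lipschitz solution. We do so by Whitney's extension method [19, Chapter VI], with a correction derived from Weber's classical form of the Lagrangian equations. The stress form of the gravitational term is used as in [14].

## 2. Lagrangian identities

In Sections 2–4, $(\bar\rho,\bar u)$ is a Lipschitz solution and $F=-\kappa\nabla\bar\Phi$. The field $F$ is bounded. We write $f_\delta$ for spatial mollification by a radial kernel supported in $B(0,\delta)$.

For a bounded vector field $b$ with $\nabla b\in L^1_tL^\infty_x$ and a bounded function $f$, set
$$
D_bf=\partial_tf+\operatorname{div}(fb)-f\operatorname{div}b .
$$
We use two standard facts [7].

* **(T1)** The flow $X$ of $b$ is bi-Lipschitz in space, and its Jacobian satisfies $\partial_tJ=J\,(\operatorname{div}b)\circ X$. For $k\in L^1_tL^\infty_x$, we have $D_bf=k$ if and only if $\partial_t(f\circ X)=k\circ X$.
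* **(T2)** The commutator $D_b(f_\delta)-(D_bf)_\delta$ is bounded by $C\|\nabla b(t)\|_\infty\|f\|_\infty$ and tends to $0$ in $L^1_{\rm loc}$.

Let $X(t,a)$ be the flow of $\bar u$, with $X(0,a)=a$. Write
$$
\bar D=D_{\bar u},\quad V=\partial_tX,\quad M=\nabla_aX,\quad J=\det M,\quad \hat h=\bar h\circ X,\quad \rho_0=\bar\rho(0),\quad\Omega=\Omega_0 .
$$
By (T1),
$$
\bar\rho\circ X=\rho_0/J,\qquad \bar D\bar h=-(\gamma-1)\bar h\operatorname{div}\bar u,\qquad \bar D\bar p=-\gamma\bar p\operatorname{div}\bar u. \tag{2.1}
$$

**Lemma 3.** *In distributions on $(0,T)\times\mathbb R^n$,*
$$
\bar D(1_{\Omega_t}\bar u)+\nabla\bar h=1_{\Omega_t}F, \tag{2.2}
$$
$$
\partial_t(1_\Omega M^{\mathsf T}V)-1_\Omega(\partial_tM)^{\mathsf T}V+\nabla\hat h=1_\Omega M^{\mathsf T}(F\circ X). \tag{2.3}
$$
*For every compactly supported Lipschitz function $\eta(a)$,*
$$
\frac d{dt}\int\rho_0\eta V=\int\rho_0^\gamma J^{1-\gamma}M^{-\mathsf T}\nabla\eta+\int\rho_0\eta\,F\circ X. \tag{2.4}
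$$

*Proof.* For $\theta>0$ put $r=(\bar p_\delta+\theta)^{1/\gamma}$ and $f=(\bar\rho\bar u)_\delta/r$. Then $\nabla\bar p_\delta/r=\nabla h(r)$ exactly. The momentum equation, (2.1) and (T2) give
$$
k:=\bar Df+\nabla h(r)\longrightarrow\frac{\bar\rho}{(\bar p+\theta)^{1/\gamma}}\Big(F-\frac{\theta}{\bar p+\theta}\,\bar u\operatorname{div}\bar u\Big)
$$
in $L^1_{\rm loc}$ as $\delta\to0$. Letting $\theta\to0$ and using dominated convergence gives (2.2).

The functions $f$ and $r$ are smooth in $x$, so the chain rule gives
$$
\partial_t(M^{\mathsf T}f\circ X)-(\partial_tM)^{\mathsf T}f\circ X+\nabla(h(r)\circ X)=M^{\mathsf T}k\circ X .
$$
The same two limits yield (2.3). For (2.4), test the momentum equation with the Lipschitz function $\eta(X(t,\cdot)^{-1}(x))$, which is constant along the flow. ∎

**Lemma 4.** *The density $\bar\rho$ is continuous, and $\nabla F\in L^1_tL^\infty_x$.*

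*Proof.* Integrating (2.3) in time shows that $\int_I\hat h\,dt$ is $K$-Lipschitz for every interval $I\subset[0,T]$, with $K$ independent of $I$. Also $|\partial_t\hat h|\le K\|\nabla\bar u(t)\|_\infty$. So for $t\in I$, the function $\hat h(t,\cdot)$ lies within uniform distance $K\int_I\|\nabla\bar u\|_\infty$ of a $K/|I|$-Lipschitz function. Hence $\hat h$ and $\bar\rho$ are jointly continuous.

Take $I=[t-\sqrt s,t+\sqrt s]\cap[0,T]$. The modulus of continuity of $\hat h(t,\cdot)$ at scale $s$ then has time integral $O(\sqrt s)$. Let $o_t$ be the modulus of continuity of $\bar\rho(t,\cdot)$. Since $\bar\rho$ is a Hölder function of $\bar h$, Jensen's inequality gives $\int_0^To_t(s)\,dt=O(s^\sigma)$ for some $\sigma>0$. For $\kappa\neq0$, the claim now follows from the classical estimate
$$
\|\nabla^2\bar\Phi(t)\|_\infty\le C\Big(\|\bar\rho(t)\|_{L^1\cap L^\infty}+\int_0^1o_t(s)\frac{ds}s\Big).\qquad∎
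$$

In particular, $\Omega$ is open and $\Omega_t=X(t,\Omega)$.

## 3. Structure near the vacuum

### 3.1. Normalization

Fix a small $\varepsilon>0$, depending only on $n$ and $\gamma$. By Lemma 4, we can divide $[0,T]$ into finitely many intervals $I=[t_0,t_0+\tau]$, with $\tau\le1$, such that
$$
\int_I\big(\|\nabla\bar u\|_\infty+\|\nabla F\|_\infty\big)dt\le\varepsilon .
$$
Fix one of them, and regard $F$ as a given force. The equations are invariant under
$$
(\bar u,\bar h,F)\mapsto(\mu^{-1}\bar u,\ \mu^{-2}\bar h,\ \tau\mu^{-1}F)(t_0+\tau t,\ \mu\tau x).
$$
Taking $\mu$ large, we may assume that $I=[0,1]$ and
$$
|\bar u|,\ \bar h,\ |F|\le1,\qquad \int_0^1L\,dt\le2\varepsilon,\qquad L:=\|\nabla\bar u\|_\infty+\|\nabla F\|_\infty+\varepsilon .
$$
We restart the flow at the beginning of this interval. In these variables, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$ and $\gamma$, and not on $\varepsilon$.

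Set $v=V-\int_0^tF\circ X\,ds$. Then $|v|\le2$ and
$$
|M-\mathrm{Id}|\lesssim\varepsilon,\qquad |\partial_tM|+|\nabla v|\lesssim L,\qquad|\partial_t\hat h|\lesssim L\hat h. \tag{3.1}
$$
By (2.3), for every $\vartheta\in C^1([0,1])$ vanishing at both ends,
$$
\nabla\int_0^1\vartheta\hat h\,dt=1_\Omega\int_0^1\partial_t(\vartheta M^{\mathsf T})\,v\,dt. \tag{3.2}
$$
With $\vartheta_0=6t(1-t)$, define
$$
g=\int_0^1\vartheta_0\hat h\,dt,\qquad A=\int_0^1\vartheta_0'\,v\,dt,\qquad \alpha=|A|+\sqrt g .
$$
Then $g$ is Lipschitz on $\mathbb R^n$, $\Omega=\{g>0\}$, and
$$
\hat h=(1+O(\varepsilon))g,\qquad \operatorname{Lip}A\lesssim\varepsilon,\qquad\alpha\lesssim1. \tag{3.3}
$$

### 3.2. Parcels

Call an open ball $B=B(b,r)$ a *parcel* if $b\in\Omega$ and $g(b)/2\le g\le2g(b)$ on $B$. Let $\mu_B$ be the probability measure proportional to $\rho_0(a)(r-|a-b|)_+\,da$, and let $\langle\cdot\rangle_B$ be the corresponding average. Put
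$$
G_B=-\frac d{dt}\langle v\rangle_B .
$$
By (2.4) and (3.1),
$$
|G_B|\lesssim\frac{g(b)}r,\qquad|\dot G_B|\lesssim L\frac{g(b)}r,\qquad|G_B-A(b)|\lesssim\varepsilon\Big(\frac{g(b)}r+r\Big). \tag{3.4}
$$
The third bound follows from the second, because $\int\vartheta_0G_B\,dt=\langle A\rangle_B$.

**Lemma 5.** *The function $v$ has a continuous representative on $[0,1]\times\Omega$. If $B=B(b,r)$ is a parcel with $r\le\sqrt{g(b)}$, then for every $t$,*
$$
|v(t,b)-\langle v\rangle_B(t)|\lesssim\sqrt{g(b)} .
$$

*Proof.* Put $c=4\sqrt{g(b)}$, $s_i=2^{-i}r$, $\tau_i=s_i/c\le\frac14$, and
$$
y_i=\langle v\rangle_{B(b,s_i)}-\langle v\rangle_{B(b,s_{i+1})}.
$$
By (3.1) and (3.4), $|y_i|\lesssim Ls_i$ and $|\ddot y_i|\lesssim Lc^2/s_i$.

Suppose $t\le\frac12$; the other case is symmetric. The function $k(\theta)=28-18\theta$ satisfies $\int_1^2k=1$ and $\int_1^2\theta k=0$. Taylor's formula gives
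$$
y_i(t)=\int_1^2k(\theta)y_i(t+\tau_i\theta)\,d\theta-\int_0^{2\tau_i}K_i(\sigma)\ddot y_i(t+\sigma)\,d\sigma,
$$
where $K_i(\sigma)=\int_1^2k(\theta)(\tau_i\theta-\sigma)_+\,d\theta$. We have $K_i(\sigma)=-\sigma$ for $\sigma\le\tau_i$, and $|K_i(\sigma)|\lesssim\sigma$ throughout. Therefore
$$
|y_i(t)|\lesssim c\int_0^{2\tau_i}\frac\sigma{\tau_i}L(t+\sigma)\,d\sigma .
$$
Since $\sum_{i:\,2\tau_i\ge\sigma}\sigma/\tau_i\le4$,
$$
\sum_{i\ge i_0}|y_i(t)|\lesssim c\int_0^{2\tau_{i_0}}L(t+\sigma)\,d\sigma .
$$
Thus, for fixed small $r$, the continuous functions $(t,b)\mapsto\langle v\rangle_{B(b,2^{-i}r)}(t)$ converge uniformly in $t$ and locally uniformly in $b$. For almost every $t$, $v(t,\cdot)$ is Lipschitz and equals the limit. Taking $i_0=0$ gives the estimate. ∎

We use this representative, and set $L=\infty$ on the exceptional null set of times. Let $\omega(a)$ be the oscillation of $v(\cdot,a)$ on $[0,1]$.

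**Lemma 6.** *We have $\omega\lesssim\alpha$ in $\Omega$, and*
$$
|\nabla g-A|\lesssim\varepsilon\alpha\quad\text{a.e. in }\Omega. \tag{3.5}
$$
*Each $b\in\Omega$ is the centre of a parcel $P(b)$ of radius at most $\sqrt{g(b)}$ with $|G_{P(b)}|\lesssim\alpha(b)$.*

*Proof.* By (3.2), almost everywhere in $\Omega$,
$$
\nabla g-A=\int_0^1\partial_t\big(\vartheta_0(M-\mathrm{Id})^{\mathsf T}\big)\,(v(t)-v(0))\,dt=O(\varepsilon\omega). \tag{3.6}
$$
For $\delta>0$ let $Q=\sup_\Omega\omega/(\alpha+\delta)$, which is finite. Let $P(b)$ be the largest parcel centred at $b$ whose radius $r$ is at most $\sqrt{g(b)}$.

On $P(b)$ we have $\alpha\lesssim\alpha(b)$, and so $|\nabla g|\lesssim(1+\varepsilon Q)(\alpha(b)+\delta)$. By maximality, either $r=\sqrt{g(b)}$, or $g$ oscillates by at least $g(b)/2$ on $P(b)$. In both cases
$$
g(b)/r\lesssim(1+\varepsilon Q)(\alpha(b)+\delta). \tag{3.7}
$$
Lemma 5 and (3.4) give $\omega(b)\lesssim\sqrt{g(b)}+g(b)/r$. Hence $Q\lesssim1+\varepsilon Q$, and so $Q\lesssim1$. Now let $\delta\to0$ and use (3.4), (3.6) and (3.7). ∎

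### 3.3. Boundary points

**Lemma 7.** *Let $z\in\partial\Omega$ and $d>0$. Put $\beta=|A(z)|+d$ and $B^*=B(z,10d)$.*

1. *On $B^*$ we have $g\lesssim d\beta$ and $\alpha\lesssim\beta$.*
2. *The function $v$ extends continuously to $[0,1]\times\overline\Omega$. For every $t$, its oscillation on $\overline\Omega\cap B^*$ is $\lesssim\sqrt{d\beta}$.*
3. *There is $C_0=C_0(n,\gamma)$ such that, if $|A(z)|\ge d$, the convex set*
$$
\mathcal C(z,d)=\{a\in B^*:A(z)\cdot(a-z)>C_0\varepsilon|A(z)||a-z|\}
$$
*lies in $\Omega$, and $g(a)=A(z)\cdot(a-z)+O(\varepsilon d\beta)$ on it.*
4. *For Lebesgue-almost every $z\in\partial\Omega$, the function $v(\cdot,z)$ is constant.*

*Proof.* (1) We have $g(z)=0$, $|A|\lesssim\beta$ on $B^*$, and $|\nabla g|\lesssim\alpha$ almost everywhere. So $s=\sup_{B^*}g$ satisfies $s\lesssim d(\beta+\sqrt s)$. This gives $s\lesssim d\beta\le\beta^2$.

(2) Let $b,b'\in\Omega\cap B^*$. The parcels $P(b)$ and $P(b')$ omit $z$, so their radii are at most $10d$. The difference $y=\langle v\rangle_{P(b)}-\langle v\rangle_{P(b')}$ therefore satisfies $\int_0^1|y|\lesssim d$. It also satisfies $|\dot y|\lesssim\beta$, by Lemma 6 and (1).

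Averaging over a time interval of length $\sqrt{d/\beta}\le1$ gives $|y|\lesssim\sqrt{d\beta}$ at every time. By Lemma 5 and (1), $|v(t,b)-v(t,b')|\lesssim\sqrt{d\beta}$. This bound tends to zero with $d$, uniformly in $t$, which gives the continuous extension.

(3) By (3.3), (3.5) and (1), we have $|\nabla g-A(z)|\le C_0\varepsilon|A(z)|$ almost everywhere in $\Omega\cap B^*$. Let $a\in\mathcal C(z,d)$, and take $z'\in\Omega$ close to $z$. Along the segment $z'+s(a-z)$, $0\le s\le1$, the function $g$ increases as long as the segment stays in $\Omega$. So the segment never leaves $\Omega$, and
$$
|g(z'+a-z)-g(z')-A(z)\cdot(a-z)|\le C_0\varepsilon|A(z)||a-z| .
$$
Letting $z'\to z$ gives the expansion, and shows that $g(a)>0$.

(4) By (3), a point of $\partial\Omega$ where $A\ne0$ is not a density point of $\partial\Omega$. So $A=0$ almost everywhere on $\partial\Omega$. By Lemma 6 and continuity, $\omega\lesssim|A|$ on $\partial\Omega$. ∎

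**Proof of Theorem 2.** The continuity statements follow from Lemmas 4, 5 and 7(2). The representatives on adjacent time intervals agree because the momentum is weakly continuous.

If $A(z)=0$, Lemma 7(1) gives $\sup_{B(z,r)}g\lesssim r^2$. If $A(z)\ne0$, parts (1) and (3) give $\sup_{B(z,r)}g\asymp|A(z)|r$ for small $r$. Finally, $\bar h\circ X\asymp g$ and $X(t,\cdot)$ is bi-Lipschitz. ∎

## 4. Extension into the vacuum

Write $H_-=\max\{-H,0\}$.

**Proposition 8.** *On each interval $I$ of the partition there are bounded continuous functions $U,H$ on $I\times\mathbb R^n$, a constant $C$, and a function $\Lambda\in L^1(I)$ with $\Lambda\ge1$, such that:*

* **(a)** *$U=\bar u$ and $H=\bar h$ on $\overline{\Omega_t}$. On $Z_t$,*
$$
C^{-1}W\le -H\le CW,\qquad |U-\bar u(t,\pi_t(x))|^2\le CW .
$$
* **(b)** *$\|\nabla U(t)\|_\infty\le\Lambda(t)$.*
* **(c)** *In distributions,*
$$
D_UU+\nabla H=F+R,\qquad D_UH+(\gamma-1)\bar h\operatorname{div}U=S,
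$$
*where $|R|\le\Lambda H_-^{1/2}$ and $|S|\le\Lambda H_-$.*

*Proof.* The rescaling of §3.1 changes only the constants, so we use the normalized variables. We put $\Lambda=1+L$ and prove the bounds up to constant factors. If $Z_0$ is empty, only Step 5 is needed.

**Step 1. A covering and its parcels.** Choose a maximal family of points $a_j\in Z_0$ such that the balls $B(a_j,d_j/1000)$ are disjoint, where $d_j=\operatorname{dist}(a_j,\Omega)$. The balls $B(a_j,d_j/100)$ cover $Z_0$. The balls $B_j=B(a_j,d_j/10)$ are locally finite in $Z_0$ and have bounded overlap.

Choose $z_j\in\partial\Omega$ with $|a_j-z_j|=d_j$, and put
$$
B_j^*=B(z_j,10d_j),\quad \beta_j=|A(z_j)|+d_j,\quad w_j^2=\min\{d_j\beta_j,1\},\quad\lambda_j(t)=\min\{\Lambda(t)d_j,w_j\}.
$$
Write $j\sim k$ if $B_j\cap B_k\neq\emptyset$. In that case $\frac9{11}\le d_k/d_j\le\frac{11}9$ and $|z_j-z_k|\le\frac{22}9d_j$. So $d,\beta,w,\lambda$ are comparable for neighbours, and we omit their indices in local estimates. Note that
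$$
\lambda^2\le\Lambda dw,\qquad \min\{d,1\}^2\le w^2\lesssim d .
$$
The difference $V-v$ is bounded and $O(\varepsilon)$-Lipschitz. Hence (3.1) and Lemma 7(2) give
$$
\operatorname*{osc}_{\overline\Omega\cap B_j^*}v(t,\cdot)+\operatorname*{osc}_{\overline\Omega\cap B_j^*}V(t,\cdot)\lesssim\lambda_j(t). \tag{4.1}
$$

We assign to each $j$ a parcel $P_j\subset B(z_j,2d_j)$, and write $\mu_j$, $\langle\cdot\rangle_j$ and $G_j$ for the associated objects. Then $P_k\subset B(z_j,5d_j)$ whenever $k\sim j$. There are two cases.

*Type I: $|A(z_j)|\ge d_j$.* Here $w_j^2\asymp d_j\beta_j\asymp d_j|A(z_j)|$. Let $\nu_j=A(z_j)/|A(z_j)|$. The ball $B(a_j,d_j)$ misses $\mathcal C(z_j,d_j)$, so $a_j-z_j$ has nonpositive inner product with every direction of that cone. Hence
$$
a_j-z_j=-d_j\nu_j+O(\varepsilon d_j). \tag{4.2}
$$
Set $b_j=z_j+d_j\nu_j$ and $P_j=B(b_j,d_j/10)$. By Lemma 7(3), this is a parcel and $g(b_j)\asymp w_j^2$. By (3.4),
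$$
G_j=A(z_j)+O(\varepsilon\beta_j),\qquad|\dot G_j|\lesssim L\beta_j. \tag{4.3}
$$
If $k\sim j$ is also of type I, then $\nu_k=\nu_j+O(\varepsilon)$. For $a\in P_k$, (4.2) gives
$$
\nu_j\cdot(a-z_j)\ge2d_k-d_j-\frac{d_j+d_k}{10}-\frac{d_k}{10}-O(\varepsilon d_j)\ge\frac{d_j}4 .
$$
Therefore
$$
\operatorname{conv}(P_j\cup P_k)\subset\mathcal C(z_j,d_j)\subset\Omega\cap B_j^*. \tag{4.4}
$$

*Type II: $|A(z_j)|<d_j$.* Here $w_j\asymp\min\{d_j,1\}$. Choose any $b_j\in\Omega\cap B(z_j,d_j/2)$, and let $P_j=P(b_j)$. Lemmas 6 and 7(1), together with $\alpha\lesssim1$, give $|G_j|\lesssim w_j$.

**Step 2. Local approximate solutions.** Put $Y_j=\langle X\rangle_j$, $U_j=\dot Y_j=\langle V\rangle_j$ and $v_j=\langle v\rangle_j$. Define
$$
H_j(t,x)=\begin{cases}\langle\hat h\rangle_j+G_j\cdot(x-Y_j)&\text{for type I},\\ -w_j^2&\text{for type II}.\end{cases}
$$
We claim that on $X(t,B_j)$,
$$
-H_j\asymp w^2,\qquad|\nabla H_j|\lesssim w^2/d,\qquad|(\partial_t+U_j\cdot\nabla)H_j|\lesssim\Lambda w^2, \tag{4.5}
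$$
$$
\dot U_j+\nabla H_j=F+O(\Lambda w). \tag{4.6}
$$

For type II, (4.5) is trivial. For type I, let $x=X(t,a)$ with $a\in B_j$. Then $x-Y_j=a-Y_j(0)+O(\varepsilon d)$. By (3.3), Lemma 7(3) and (4.3),
$$
H_j=A(z_j)\cdot(a-z_j)+O(\varepsilon d\beta).
$$
So (4.2) gives $-H_j\asymp w^2$. The other two bounds follow from (3.1) and (4.3).

For (4.6), use $\dot U_j=-G_j+\langle F\circ X\rangle_j$ and
$$
|\langle F\circ X\rangle_j-F(t,x)|\lesssim\min\{Ld,1\}\le\Lambda w .
$$
The term $G_j$ cancels for type I, and is $O(w)$ for type II.

**Step 3. The differences $H_j-H_k$ are almost material derivatives.** For $j\sim k$ we construct $\phi_{jk}$, affine in $x$ and absolutely continuous in $t$, such that on $X(t,B_j\cap B_k)$,
$$
|\phi_{jk}|+d|\nabla\phi_{jk}|\lesssim d\lambda,\qquad(\partial_t+U_k\cdot\nabla)\phi_{jk}=H_j-H_k+O(\Lambda dw). \tag{4.7}
$$
If either index has type II, then $w\lesssim d$ and $|H_j-H_k|\lesssim dw$. In that case take $\phi_{jk}=0$.

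Otherwise define a vector field $\zeta$ by
$$
\int f\cdot\zeta\,da=\iint\!\int_0^1f(b+s(b'-b))\cdot(b'-b)\,ds\,d\mu_j(b)\,d\mu_k(b').
$$
It is bounded, because $\mu_j$ and $\mu_k$ have bounded densities. It vanishes outside the convex hull in (4.4), and $\int|\zeta|\lesssim d$. For Lipschitz $\psi$ we have $\int\nabla\psi\cdot\zeta=\langle\psi\rangle_k-\langle\psi\rangle_j$. In particular, $\int M\zeta=Y_k-Y_j$.

Pairing (3.2) with $\zeta$, for arbitrary $\vartheta$, gives
$$
\frac d{dt}\int v\cdot M\zeta=\langle\hat h\rangle_j-\langle\hat h\rangle_k+\int v\cdot(\partial_tM)\zeta .
$$
Hence the continuous function $\Gamma=\int(v-v_j)\cdot M\zeta$ satisfies
$$
\dot\Gamma=\langle\hat h\rangle_j-\langle\hat h\rangle_k+G_j\cdot(Y_k-Y_j)+\int(v-v_j)\cdot(\partial_tM)\zeta .
$$
By (4.1), $|\Gamma|\lesssim d\lambda$, and the last integral is $O(\Lambda dw)$. Set
$$
\phi_{jk}=\Gamma+(v_k-v_j)\cdot(x-Y_k).
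$$
Since $\dot v_k-\dot v_j=G_j-G_k$, this function satisfies (4.7).

**Step 4. Gluing.** Take a smooth $\varphi\ge0$ that equals $1$ on $B(0,\frac1{40})$ and is supported in $B(0,\frac1{20})$. On $Z_t$ set
$$
\varphi_j(t,x)=\varphi\Big(\frac{x-a_j-Y_j(t)+Y_j(0)}{d_j}\Big),\qquad\chi_j=\frac{\varphi_j}{\sum_k\varphi_k}.
$$
The centre of $\varphi_j$ is $X(t,a_j)+O(\varepsilon d_j)$. So $\varphi_j$ is supported in $X(t,B_j)$, and $\sum_k\varphi_k\ge1$ on $Z_t$. Define, on $Z_t$,
$$
H=\sum_j\chi_jH_j,\qquad U=\sum_j\chi_jU_j-\sum_{j\sim k}\chi_k\,\phi_{jk}\,\nabla\chi_j. \tag{4.8}
$$

At any point, boundedly many indices contribute, and they are mutual neighbours. We have $|\nabla^l\chi_j|\lesssim d^{-l}$ for $l\le2$, and $|U_j-U_k|\lesssim\lambda$ by (4.1). Thus (4.5) and (4.7) give, for each contributing $j$,
$$
|U-U_j|\lesssim\lambda,\qquad|\nabla U|\lesssim\lambda/d\le\Lambda,\qquad -H\asymp w^2,\qquad|\nabla H|\lesssim w^2/d\lesssim1. \tag{4.9}
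$$

Write $D=\partial_t+U\cdot\nabla$. Both $\varphi_j$ and $\nabla\varphi_j$ are annihilated by $\partial_t+U_j\cdot\nabla$. Therefore
$$
|D\chi_j|+d\,|D\nabla\chi_j|\lesssim\lambda/d .
$$
Together with (4.5) and (4.9), this yields
$$
|DH|\lesssim\Lambda w^2. \tag{4.10}
$$

Since $\lambda^2\le\Lambda dw$, (4.7) gives $D\phi_{jk}=H_j-H_k+O(\Lambda dw)$. Now apply $D$ to the formula for $U$. Because $\sum_jD\chi_j=0$, the terms in which $D$ falls on a cutoff sum to $O(\lambda^2/d)=O(\Lambda w)$. Hence
$$
DU=\sum_j\chi_j\dot U_j-\sum_{j\sim k}\chi_k(H_j-H_k)\nabla\chi_j+O(\Lambda w).
$$
On the other hand,
$$
\nabla H=\sum_j\chi_j\nabla H_j+\sum_{j\sim k}\chi_k(H_j-H_k)\nabla\chi_j .
$$
The double sums cancel, and (4.6) gives
$$
DU+\nabla H=F+O(\Lambda w)\quad\text{on }Z_t. \tag{4.11}
$$

**Step 5. Matching with the gas.** Set $U=\bar u$ and $H=\bar h$ on $\overline{\Omega_t}$.

Let $x=X(t,a)$ with $a\in B_j$. Then $0.8d_j\le\ell_t(x)\le1.2d_j$, so the ball $B(x,3\ell_t(x))$ lies in $X(t,B_j^*)$. For type I this ball contains $X(t,b_j)$, because $|a-b_j|\le2.1d_j$. Lemma 7(1) and Step 1 now give $W\asymp w_j^2$. By (4.1) and (4.9), $|U-\bar u(t,\pi_t(x))|\lesssim w_j$. This proves (a). Since $w_j^2\lesssim\min\{d_j,1\}$, it also shows that $U$ and $H$ are bounded and continuous.

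For almost every $t$, the continuous function $U-\bar u$ vanishes outside $Z_t$ and has gradient $O(\Lambda)$ in $Z_t$. It is therefore globally $O(\Lambda)$-Lipschitz, which proves (b). In the same way, $1_{Z_t}H$ is Lipschitz in $x$, with gradient $1_{Z_t}\nabla H$.

It remains to check that the equations have no extra term on $\partial\Omega_t$. The sets $\Omega_t$, $\partial\Omega_t$ and $Z_t$ are transported by $X$. Along trajectories in $Z_t$, both $U$ and $H$ are absolutely continuous, with derivatives $O(\Lambda)$. So (T1) gives
$$
\bar D(1_{Z_t}U)=1_{Z_t}\bar DU,\qquad\bar D(1_{Z_t}H)=1_{Z_t}\bar DH,
$$
where the right sides are computed pointwise in $Z_t$. By Lemma 7(4) and (T1),
$$
\bar D(1_{\partial\Omega_t}\bar u)=1_{\partial\Omega_t}F .
$$
Add these identities to (2.2) and to the equation for $\bar h$ in (2.1). To pass from $\bar D$ to $D_U$, note that $D_Uf=\bar Df+(U-\bar u)\cdot\nabla f$ for $f=U$ and for $f=1_{Z_t}H$, and that $D_U\bar h=\bar D\bar h$.

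This gives (c) with $R=S=0$ outside $Z_t$. In $Z_t$, the bounds on $R$ and $S$ follow from (4.9)–(4.11). ∎

## 5. Proof of Theorem 1

We return to the original variables. Fix an interval $I$ of the partition, with left endpoint $t_0$, and take $U,H,\Lambda$ from Proposition 8. For a dissipative solution define
$$
E(t)=\int\Big(\tfrac12\rho|u-U|^2+e(\rho|\bar\rho)+\rho H_-\Big)dx .
$$
By Proposition 8(a), $E+N$ is comparable to $\mathcal D$ on $I$. Since $H=\bar h-H_-$,
$$
E-\mathcal K=\int\Big(\rho\big(\tfrac12|U|^2-H\big)-\rho u\cdot U+\bar p\Big)dx. \tag{5.1}
$$

**Lemma 9.** *For $t\in I$,*
$$
\big[E-\kappa N+\mathfrak d\big]_{t_0}^t=-\int_{t_0}^t\!\!\int\big(\Sigma:\nabla U+\rho(u-U)\cdot R+\rho S\big)+\mathfrak r, \tag{5.2}
$$
*where*
$$
\Sigma=\rho(u-U)\otimes(u-U)+(\gamma-1)e(\rho|\bar\rho)\mathrm{Id}+\kappa\mathbb T(\nabla\Phi-\nabla\bar\Phi)
$$
*and $|\mathfrak r|\le C\int_{t_0}^t\Lambda\,|\mathfrak R|(\mathbb R^n)\,ds$. When $\mathfrak R=0$, this holds without assuming (1.3).*

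*Proof.* Test the mass equation with $\frac12|U_\delta|^2-H_\delta$, and the momentum equation with $-U_\delta$. These functions are bounded and smooth in $x$, with bounded gradients. Their time derivatives lie in $L^1_tL^\infty_x$ by Proposition 8(c). They are admissible because all densities and fluxes are integrable.

With $D=D_U$, the time derivative of $\int\big(\rho(\frac12|U_\delta|^2-H_\delta)-\rho u\cdot U_\delta\big)$ equals
$$
\begin{aligned}
-\int\Big\{&\rho(u-U_\delta)\cdot\big(DU_\delta+\nabla H_\delta+((u-U)\cdot\nabla)U_\delta\big)+\rho DH_\delta\\
&+\rho(U_\delta-U)\cdot\nabla H_\delta+\big(p(\rho)\mathrm{Id}+\kappa\mathbb T(\nabla\Phi)+\mathfrak R\big):\nabla U_\delta\Big\}.
\end{aligned}
$$
By (T2),
$$
DU_\delta+\nabla H_\delta\to F+R,\qquad DH_\delta\to S-(\gamma-1)\bar h\operatorname{div}U
$$
locally in measure, and both are bounded by $C\Lambda(t)$. Also
$$
|U_\delta-U||\nabla H_\delta|\le C\Lambda\operatorname*{osc}_{B(x,\delta)}H\to0 .
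$$
So dominated convergence applies to every term except the one containing $\mathfrak R$, which gives $\mathfrak r$.

By (2.1), $\frac d{dt}\int\bar p=-(\gamma-1)\int\bar p\operatorname{div}U$. Adding this and using (5.1), we find
$$
\begin{aligned}
[E-\mathcal K]_{t_0}^t=\mathfrak r-\int_{t_0}^t\!\!\int\Big\{&\big(\rho(u-U)\otimes(u-U)+(\gamma-1)e(\rho|\bar\rho)\mathrm{Id}+\kappa\mathbb T(\nabla\Phi)\big):\nabla U\\
&+\rho(u-U)\cdot(F+R)+\rho S\Big\}.
\end{aligned}\tag{5.3}
$$
For $\kappa=0$ this is (5.2).

For $\kappa\neq0$, we have $N-\frac1{8\pi}\|\nabla\Phi\|_2^2=\int(\rho-\frac12\bar\rho)\bar\Phi$. The potential $\bar\Phi$ is bounded and Lipschitz in $(t,x)$, since $\bar\rho$ and $\bar\rho\bar u$ are bounded in $L^1\cap L^\infty$. The two mass equations therefore give
$$
\frac d{dt}\Big(N-\frac1{8\pi}\|\nabla\Phi\|_2^2\Big)=\int\big(\rho u\cdot\nabla\bar\Phi+\bar\rho U\cdot\nabla(\Phi-\bar\Phi)\big).
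$$
Subtract $\kappa$ times the time integral of this identity from (5.3). Then use $F=-\kappa\nabla\bar\Phi$ and
$$
\rho\nabla\bar\Phi+\bar\rho\nabla\Phi-\bar\rho\nabla\bar\Phi=\operatorname{div}\big(\mathbb T(\nabla\Phi)-\mathbb T(\nabla\Phi-\nabla\bar\Phi)\big).
$$
The last identity holds for $\rho\in L^1\cap L^{6/5}$ by approximation. The result is (5.2). ∎

Apply Lemma 9 with $(\rho,u)=(\bar\rho,\bar u)$ and $\mathfrak R=0$. Then $E$, $N$ and the right side of (5.2) all vanish. So Lipschitz solutions conserve energy.

When $\kappa=1$, the term $N$ enters (5.2) with the unfavourable sign. The next lemma controls it for every $\gamma>1$.

**Lemma 10.** *Let $\kappa\ne0$. Then $N$ is bounded and continuous, and for some $\sigma>0$,*
$$
N(t)\le C\Big(N(t_0)+\int_{t_0}^tE\,ds+E(t)^{1+\sigma}\Big).
$$

*Proof.* We may assume $q\le2$. Boundedness follows from $\|\nabla\Phi\|_2\le C\|\rho\|_{6/5}$.

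By the mean value property, the kernel of $\nabla\Phi-\nabla\Phi_\delta$ is supported in $\{|x|\le\delta\}$, where it is $O(|x|^{-2})$. Young's inequality gives
$$
\|\nabla\Phi-\nabla\Phi_\delta\|_2\le C\delta^{5/2-3/q}\|\rho\|_q .
$$
Also $\|\partial_t\nabla\Phi_\delta\|_2\le C\|(\rho u)_\delta\|_2$, which is bounded for fixed $\delta$. Since $q>6/5$, it follows that $\nabla\Phi\in C([0,T];L^2)$. The same holds for $\nabla\bar\Phi$, so $N$ is continuous.

Let $\rho_*=2\|\bar\rho\|_\infty$. Split $f=\rho-\bar\rho$ as $f_1+f_2$, where $f_2=f\,1_{\{\rho>\rho_*\}}$. On $\{\rho>\rho_*\}$ we have $\rho+\rho^\gamma\le Ce(\rho|\bar\rho)$. Hence
$$
\|\rho(u-U)1_{\{\rho\le\rho_*\}}\|_2^2+\|\rho(u-U)1_{\{\rho>\rho_*\}}\|_1+\|f_2\|_1+\|f_2\|_\gamma^\gamma\le CE. \tag{5.4}
$$

Fix $t$ and let $\psi=(-\Delta)^{-1}f_1(t)$. Since $f_1$ is bounded in $L^1\cap L^\infty$, we have $\|\psi\|_{W^{1,\infty}}\le C$. Let $\psi^s$ be the function transported by $U$ with $\psi^t=\psi$. It is bounded and Lipschitz in $(s,x)$, and
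$$
\|\nabla\psi^s\|_2\le C\|\nabla\psi\|_2,\qquad\|\nabla\psi^s\|_\infty\le C .
$$
Test the equation $\partial_tf+\operatorname{div}(fU)=-\operatorname{div}(\rho(u-U))$ with $\psi^s$. By (5.4) and Sobolev's inequality,
$$
\begin{aligned}
\|\nabla\psi\|_2^2&=\int f(t_0)\psi^{t_0}+\int_{t_0}^t\!\!\int\rho(u-U)\cdot\nabla\psi^s-\int f_2(t)\psi\\
&\le C\|\nabla\psi\|_2\Big(N(t_0)^{1/2}+\int_{t_0}^tE^{1/2}+\|f_2(t)\|_{6/5}\Big)+C\int_{t_0}^tE .
\end{aligned}
$$
Since $N(t)\le C(\|\nabla\psi\|_2^2+\|f_2(t)\|_{6/5}^2)$, we obtain
$$
N(t)\le C\Big(N(t_0)+\int_{t_0}^tE+\|f_2(t)\|_{6/5}^2\Big).
$$

If $\gamma\ge6/5$, then (5.4) gives $\|f_2\|_{6/5}^2\le CE^{5/3}$. If $\gamma<6/5$, define $\theta\in(0,1)$ by $\frac56=\frac\theta\gamma+\frac{1-\theta}q$. Interpolation gives $\|f_2\|_{6/5}^2\le CE^{2\theta/\gamma}$. The exponent $2\theta/\gamma$ exceeds $1$ exactly when $q>3-3\gamma/2$, which holds by (1.4). ∎

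**End of the proof.** Put $\widetilde E=E+\mathfrak d$, which is bounded and nonnegative, and
$$
y(t)=\widetilde E(t_0)+N(t_0)+\int_{t_0}^t\Lambda\,(\widetilde E+N)\,ds .
$$
By Proposition 8(c),
$$
|\rho(u-U)\cdot R|+|\rho S|\le C\Lambda\big(\rho|u-U|^2+\rho H_-\big).
$$
So Lemma 9, Proposition 8(b) and (1.3) give
$$
\widetilde E\le C(y+N). \tag{5.5}
$$
On any interval $[t_0,t_1]$ on which $N\le Cy$, Gronwall's inequality now yields
$$
\widetilde E+N+y\le C_1\,y(t_0), \tag{5.6}
$$
with $C_1\ge1$. For $\kappa=0$ this holds on all of $I$.

For $\kappa\ne0$, Lemma 10 and (5.5) give $N\le Cy+C(y+N)^{1+\sigma}$. So there is $\delta_0>0$ such that $N\le Cy$ whenever $y+N\le\delta_0$. Let $C_1$ be the corresponding constant in (5.6). There are two cases.

* If $y(t_0)<\delta_0/(2C_1)$, the continuous function $y+N$ starts below $\delta_0$. By (5.6) it cannot reach $\delta_0$. So (5.6) holds on all of $I$.
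* If $y(t_0)\ge\delta_0/(2C_1)$, the boundedness of $N$ gives $N\le C'y$ on $I$. So (5.6) holds on $I$ with a larger constant.

Since $E+N$ is comparable to $\mathcal D$, we have proved
$$
\mathcal D(t)+\mathfrak d(t)\le C\big(\mathcal D(t_0)+\mathfrak d(t_0)\big),\qquad t\in I .
$$
Iterating over the finitely many intervals, and using $\mathfrak d(0)=0$, gives the estimate of Theorem 1.

If the initial data agree, then $\mathcal D(0)=0$, so $\mathcal D=\mathfrak d=0$ on $[0,T]$. Strict convexity of $e$ gives $\rho=\bar\rho$. The kinetic term then gives $\rho u=\bar\rho\bar u$, and (1.3) gives $\mathfrak R=0$. ∎
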